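# CV-MDI-QKD with coherent states: The exact gap between two-mode and one-mode attacks

Claude

*Autonomous unpublished manuscript*

## Abstract

Ottaviani *et al.* [arXiv:1509.04144] showed that some two-mode Gaussian attacks on continuous-variable (CV) measurement-device-independent (MDI) quantum key distribution (QKD) cannot be simulated by one-mode Gaussian attacks. We solve this simulation problem for every two-mode Gaussian attack and every modulation variance. The simulator may use non-Gaussian operations, classical communication between the links, and quantum memory across rounds. We prove that the best simulation in relative entropy is nevertheless a memoryless pair of one-mode Gaussian channels. This gives a necessary and sufficient condition for simulability, and the optimal error exponent, with its second-order term, for ruling out a simulation. For the counterexamples of Ottaviani *et al.* we find the optimal error probability at every sample size. We also show that one-mode attacks give the correct key rate if the relay can rescale its outcome, but overestimate it if the relay's noise is trusted.

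## I. Introduction

In MDI-QKD [1,2], Alice and Bob send quantum signals to a relay, whose public measurement results correlate their data. The CV version [3–5] needs only Gaussian-modulated coherent states and a Bell detection. Its security has been extended to finite blocks and coherent attacks [6,7]; see Ref. [8] for a review.

Since there are two links, Eve can attack them separately (one-mode attacks) or jointly (two-mode attacks). Refs. [4,5] modelled separate attacks, while Refs. [3,9] showed that joint attacks are stronger at fixed thermal noise. Ottaviani, Spedalieri, Braunstein and Pirandola [10] then asked whether one-mode attacks can reproduce the data of any two-mode attack. They found a family of entangled attacks that no pair of thermal or squeezed-thermal lossy channels of the same transmissivity can simulate. This leaves open which attacks can be simulated, whether more general simulators help, and how close a simulation can come.

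The nearest related results are witnesses. These include the variance criteria of Duan *et al.* and Simon [11], benchmarks for Gaussian ensembles of coherent states [12,13], and the MDI entanglement witness of Abiuso *et al.* [14,15]. They bound a chosen average and do not identify the best statistical test. From Bell experiments it is known that the strength of the best test is a relative entropy to the set of competing models, and that one should use the likelihood ratio to the closest model [16,17]. Here that set is infinite dimensional, and its closest element need not be Gaussian a priori. Gao and Adesso recently proved that the closest separable state to a Gaussian state is Gaussian in fidelity [18], but the corresponding statement for quantum relative entropy is false [18,19].

In this work we prove that the closest model is a one-mode Gaussian attack, for any number of rounds. The competitors are all attacks with positive partial transpose (PPT). We first solve a relaxed Gaussian problem and show that its solution is always a physical one-mode attack. We then use its optimality conditions to bound all non-Gaussian attacks, a step similar in spirit to the argument of Ref. [18].

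Section II describes the protocol and Sec. III defines the simulators. Section IV states and proves the main result. Section V derives consequences for the key rate, and Sec. VI concludes.

## II. Description of the protocol

We use natural logarithms and quadratures $\hat r=(\hat q,\hat p)$ with $[\hat q,\hat p]=2i$. Let $Z=\mathrm{diag}(1,-1)$ and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. If $[\hat x_j,\hat x_k]=2i\Theta_{jk}$, we call $\Theta$ the commutator matrix. A zero-mean state with covariance matrix (CM) $V$ then has $\langle \hat x_j\hat x_k\rangle=(V+i\Theta)_{jk}$.

For real $2\times2$ matrices we have $XJX^T=(\det X)J$. For real $Y\ge0$, the condition $Y+itJ\ge0$ means $\sqrt{\det Y}\ge|t|$. A one-mode Gaussian channel with gain matrix $X$ and added noise $Y\geq 0$ exists if and only if $\sqrt{\det Y}\ge|1-\det X|$ [20]. For a Gaussian measurement with two real outcomes, the condition is $\sqrt{\det Y}\ge|\det X|$.

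In each round, Alice and Bob prepare coherent states with mean quadratures $z_A$ and $z_B$. The vector $z=(z_A,z_B)\in\mathbb R^4$ is Gaussian with zero mean and CM $sI$, where $s>0$ (so $s=\mu-1$ in the notation of Ref. [10]). The relay receives modes $A'$ and $B'$ and announces the value of the two commuting Bell variables

$$
\gamma=\sqrt c\,(\hat r_{A'}-Z\hat r_{B'}).\tag{1}
$$

The constant $c$ is the gain of the relay. Its nominal value is $c=1$.

Under a two-mode Gaussian attack, and after removing a constant offset, $\gamma$ is Gaussian given $z$, with mean $Kz=K_Az_A+K_Bz_B$ and CM $N>0$. We denote the joint law of $(z,\gamma)$ by $P$ and set

$$
Y=N-KK^T,\qquad t_A=\det K_A,\qquad t_B=-\det K_B .\tag{2}
$$

Since the components of $\gamma$ commute, complete positivity of the attack gives

$$
Y\ge0,\qquad \sqrt{\det Y}\ge|t_A-t_B| .\tag{3}
$$

We assume nothing else about $P$. Asymmetry, amplification, squeezing and cross-talk are all allowed.

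The attacks of Ref. [10] use two beam splitters of transmissivity $\tau$, and ancillas with variances $\omega_A,\omega_B$ and correlations $\mathrm{diag}(g,g')$. For $c=1$ they give

$$
K=\sqrt\tau\,(I,-Z),\qquad Y=2(1-\tau)\,\mathrm{diag}(x,x'),\tag{4}
$$

where $x=(\omega_A+\omega_B)/2-g$ and $x'=(\omega_A+\omega_B)/2+g'$. The counterexamples of Ref. [10] have $x=x'<1$.

## III. General considerations on the simulation of attacks

Suppose that the links are independent Gaussian channels $(X_A,Y_A)$ and $(X_B,Y_B)$. Then $K_A=\sqrt cX_A$, $K_B=-\sqrt cZX_B$ and $Y=c(Y_A+ZY_BZ)$. A law therefore arises from a one-mode Gaussian attack if and only if

$$
\sqrt{\det Y}\ \ge\ |c-t_A|+|c-t_B|=\max\{|t_A-t_B|,\ |2c-t_A-t_B|\}.\tag{5}
$$

Necessity is Minkowski's determinant inequality. For sufficiency, split $Y$ into two suitable multiples of itself.

We now enlarge the class of simulators. A *PPT attack* on $n$ rounds is a channel $\Lambda$ on all $2n$ modes for which there is another channel $\tilde\Lambda$ such that

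$$
\mathrm{Tr}[\Lambda(\rho_A\otimes\rho_B)\,O_A\otimes O_B]=\mathrm{Tr}[\tilde\Lambda(\rho_A\otimes\rho_B^T)\,O_A\otimes O_B^T]
$$

for all states $\rho_A,\rho_B$ and bounded operators $O_A,O_B$. The class contains every channel whose Kraus operators are products across the two links, as one sees by conjugating the factors on Bob's link. It thus contains all local operations with memory, separable ancillas and unlimited classical communication. The Bell outcomes are announced after the block, since otherwise Eve could use the relay to swap entanglement between her two stations.

We use the label $c=0$ for the setting in which the simulator has no Bell detector. A PPT attack is then any measurement with outcomes $\gamma_1,\dots,\gamma_n$ whose partial transpose is also a measurement. A one-mode Gaussian attack measures each mode separately and adds the outcomes, and Eq. (5) again describes its laws. This is the setting of MDI entanglement detection [14], in which no detector is trusted.

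Only one property of PPT attacks is needed. Transposition sends $\hat r$ to $Z\hat r$. Hence, with $\rho_z=|z_A\rangle\langle z_A|\otimes|Zz_B\rangle\langle Zz_B|$,

$$
\mathbb E\big[e^{i\sum_k\zeta_k\cdot\gamma_k}\,\big|\,z_1,\dots,z_n\big]=\mathrm{Tr}\Big[\tilde\Lambda\Big(\bigotimes_k\rho_{z_k}\Big)e^{i\sum_k\zeta_k\cdot\hat h_k}\Big].\tag{6}
$$

Each pair $\hat h_k$ has commutator matrix $2cJ$, and different pairs commute. For $c>0$ we have $\hat h=\sqrt c(\hat r_{A'}-\hat r_{B'})$. For $c=0$, Eq. (6) follows from a Naimark dilation of the transposed measurement.

In the state $\rho_z$, the variables $\tilde r=(\hat r_A,Z\hat r_B)$ have mean $z$, CM $I$ and commutator matrix $\tilde\Omega=J\oplus(-J)$. We write

$$
\Pi=I+i\tilde\Omega\ \ge0 .
$$

To rule out a simulation, Alice and Bob disclose $n$ rounds and apply a test that accepts $P^{\otimes n}$ with probability at least $1-\epsilon$. Let $\beta_n(\epsilon)$ be the supremum of the acceptance probability over PPT attacks, minimized over such tests.

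## IV. Exact separation from one-mode attacks

The relative entropy between $P$ and a Gaussian law $Q_0$ with parameters $(K_0,N_0)$ is

$$
D(P\|Q_0)=\tfrac12\Big[\mathrm{Tr}\,N_0^{-1}(N+s\Delta\Delta^T)-2+\ln\frac{\det N_0}{\det N}\Big],\qquad\Delta=K-K_0 .\tag{7}
$$

**Theorem.** *Let $c\ge0$ and $s>0$, and let $P$ satisfy Eq. (3). If Eq. (5) holds, a one-mode Gaussian attack reproduces $P$. If it fails, Eq. (7) has a minimum $\mathcal E>0$ over one-mode Gaussian attacks, attained at a law $Q_0$ with the following properties.*

*(a) Let $L=P/Q_0$ be the likelihood ratio. For every $n$ and every PPT attack with law $Q$,*

$$
\mathbb E_Q\prod_{k=1}^nL(z_k,\gamma_k)\le1 .\tag{8}
$$

*Consequently $\min_QD(P^{\otimes n}\|Q)=n\mathcal E$, and no PPT attack reproduces even the second moments of $P$.*

*(b) For fixed $0<\epsilon<1$,*

$$
-\ln\beta_n(\epsilon)=n\mathcal E+\sqrt{n\,\mathrm{Var}_P(\ln L)}\;\Phi^{-1}(\epsilon)+O(\ln n),\tag{9}
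$$

*where $\Phi$ is the standard normal distribution function.*

The first claim was shown in Sec. III, so we assume from now on that Eq. (5) fails.

### A. A bound for all PPT attacks

The following bound uses the operator-norm method of coherent-state benchmarks [12]. We need it for a modulation that may correlate Alice and Bob.

**Lemma.** *Let the $z_k$ be independent zero-mean Gaussian vectors with any CM $\Sigma>0$. Let $F$ be a real $2\times4$ matrix and put $\xi_k=\gamma_k-Fz_k$. Define $H$, the real matrix $W$ and the real number $\kappa$ by*

$$
H=\Sigma-\Sigma(\Sigma+\Pi)^{-1}\Sigma,\qquad FHF^T-2icJ=W-i\kappa J .\tag{10}
$$

*Then, for every real $2\times2$ matrix $A>0$ and every PPT attack,*

$$
\mathbb E\exp\Big(-\tfrac12\sum_k\xi_k^TA^{-1}\xi_k\Big)\le\left[\frac{\sqrt{\det A}}{\sqrt{\det(A+W)}+|\kappa|}\right]^n.\tag{11}
$$

*Proof.* Since $\Pi\ge0$, we have $H\ge0$ and $W\ge0$. The matrix

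$$
\begin{pmatrix}\Sigma+\Pi&\Sigma\\ \Sigma&\Sigma-H\end{pmatrix}
$$

is positive semidefinite, because its Schur complement vanishes. Any positive semidefinite matrix $\mathsf G\mathsf G^\dagger$ is the vacuum matrix $\langle\hat x_j\hat x_k\rangle$ of the observables $\hat x=\mathsf G\hat a+\mathrm{h.c.}$, where $\hat a$ is a vector of annihilation operators. Thus the matrix above describes a Gaussian state $\varrho$ of $\tilde r$ and four observables $\hat w$ of a reference system. The $\hat w$ have commutator matrix $-\mathrm{Im}\,H$.

If $p_\Sigma$ is the density of $z$, then for all $\eta\in\mathbb R^4$,

$$
\int dz\,p_\Sigma(z)\,e^{-i\eta\cdot z}\rho_z=e^{-\eta^T(\mathrm{Re}H)\eta/2}\;\mathrm{Tr}_{\rm ref}\big[\varrho\,e^{-i\eta\cdot\hat w}\big].
$$

Indeed, the trace of either side against $e^{iu\cdot\tilde r}$ is $\exp[-\frac12(u-\eta)^T\Sigma(u-\eta)-\frac12|u|^2]$. Inserting this in Eq. (6), with $\eta=F^T\zeta_k$ in round $k$, gives

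$$
\mathbb E\,e^{i\sum_k\zeta_k\cdot\xi_k}=e^{-\frac12\sum_k\zeta_k^TW\zeta_k}\;\mathrm{Tr}\big[\sigma\,e^{i\sum_k\zeta_k\cdot\hat\xi_k}\big].
$$

Here $\sigma=(\tilde\Lambda\otimes\mathrm{id})(\varrho^{\otimes n})$ is a state, and $\hat\xi_k=\hat h_k-F\hat w_k$ has commutator matrix $\kappa J$.

Now average each $\zeta_k$ over a Gaussian with CM $A^{-1}$. The left side of Eq. (11) equals $(\det A)^{n/2}\,\mathrm{Tr}[\sigma T_1\cdots T_n]$, where

$$
T_k=\int\frac{d^2\zeta}{2\pi}\,e^{-\zeta^T(A+W)\zeta/2}\,e^{i\zeta\cdot\hat\xi_k}.
$$

Put $d=\sqrt{\det(A+W)}$. If $\kappa=0$, the triangle inequality gives $\|T_k\|\le1/d$. Otherwise, a change of variables with unit determinant makes $A+W=dI$. Then $T_k$ is diagonal in the Fock basis of the mode defined by $\hat\xi_k/\sqrt{|\kappa|}$. In terms of the Laguerre polynomials $\mathsf L_j$, its eigenvalues are

$$
\int_0^\infty e^{-(d+|\kappa|)u}\,\mathsf L_j(2|\kappa|u)\,\mathrm du=\frac{(d-|\kappa|)^j}{(d+|\kappa|)^{j+1}},\qquad j=0,1,\dots
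$$

So $\|T_k\|\le1/(d+|\kappa|)$ in both cases, which proves Eq. (11). ∎

### B. The closest one-mode attack

We minimize Eq. (7) over $K_0$ and $N_0>0$ under the single constraint

$$
C:=N_0+2icJ-K_0\Pi K_0^T=Y_0+i(2c-t_A^0-t_B^0)J\ \ge0 ,\tag{12}
$$

where $Y_0,t^0_A,t^0_B$ are defined as in Eq. (2). This keeps only the second of the two conditions in Eq. (5), so it admits unphysical laws. We show that a minimizer satisfies the first condition automatically.

A minimizer exists because Eq. (7) has compact sublevel sets. The constraint is regular, since increasing $N_0$ makes $C>0$. Hence there is a Hermitian Lagrange multiplier $\Gamma\ge0$ for which $2D-\mathrm{Tr}\,\Gamma C$ is stationary:

$$
N_0-N=s\Delta\Delta^T+N_0(\mathrm{Re}\,\Gamma)N_0,\qquad s\Delta=N_0\,\mathrm{Re}(\Gamma K_0\Pi),\qquad\Gamma C=0 .\tag{13}
$$

The law $P$ obeys Eq. (3) but not Eq. (5), so it violates Eq. (12). Therefore $Q_0\neq P$ and $\Gamma\ne0$.

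Suppose that $\mathrm{Re}\,\Gamma$ is singular. Positivity then forces $\Gamma=uu^T$ with $u\neq0$ real. The three conditions in Eq. (13) give, respectively,

$$
u^TNu<u^TN_0u,\qquad K^Tu=\Big(1+\frac{u^TN_0u}{s}\Big)K_0^Tu,\qquad u^TN_0u=|K_0^Tu|^2 .
$$

Together they imply $u^TYu<0$, contrary to Eq. (3). Thus $\mathrm{Re}\,\Gamma>0$.

A linear change of $\gamma$ with unit determinant preserves Eqs. (3), (5)–(7) and (12), as well as the likelihood ratio. We may therefore assume

$$
\Gamma=\lambda(I+ifJ),\qquad\lambda>0,\quad|f|\le1 .
$$

The condition $\Gamma C=0$ now gives $C=y(I-ifJ)$ with $y\ge0$, and $y=0$ unless $|f|=1$. In particular $Y_0=yI$. The other two conditions become

$$
N_0-N=s\Delta\Delta^T+\lambda N_0^2,\qquad s\Delta=\lambda N_0U,\qquad U:=K_0-fJK_0\tilde\Omega .\tag{14}
$$

Identify $\mathbb R^2$ with $\mathbb C$, and write the two blocks of $K_0$ as the maps $u\mapsto au+a'\bar u$ and $u\mapsto bu+b'\bar u$. Their determinants are $|a|^2-|a'|^2$ and $|b|^2-|b'|^2$. For any real $2\times4$ matrix, let the superscripts $+$ and $-$ denote its complex-linear and antilinear parts, taken block by block. These are orthogonal projections for the inner product $\langle X,X'\rangle=\mathrm{Tr}\,X^TX'$, and

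$$
\|K^\pm\|^2=\tfrac12\|K\|^2\pm(t_A-t_B).\tag{15}
$$

We claim that

$$
\langle K_0^\pm,N_0U\rangle\ge0 .\tag{16}
$$

The matrix $N_0=yI+K_0K_0^T$ acts as $u\mapsto\nu u+m\bar u$, where

$$
\nu=y+|a|^2+|a'|^2+|b|^2+|b'|^2,\qquad m=2(aa'+bb').
$$

At fixed $K_0$ and $N_0$, the left side of Eq. (16) is affine in $f$, so it suffices to check $f=\pm1$. For $f=1$ the blocks of $U$ are $u\mapsto2au$ and $u\mapsto2b'\bar u$. Hence

$$
\tfrac14\langle K_0^+,N_0U\rangle=\nu|a|^2+\mathrm{Re}\big(m\,\overline{bb'}\big)\ \ge\ |aa'|^2+2|bb'|^2-2|aa'||bb'|\ \ge0 .
$$

For $f=-1$ the blocks are $u\mapsto2a'\bar u$ and $u\mapsto2bu$. The remaining three choices of the two signs give

$$
\nu|b'|^2+\mathrm{Re}\big(m\,\overline{aa'}\big),\qquad\nu|b|^2+\mathrm{Re}\big(m\,\overline{aa'}\big),\qquad\nu|a'|^2+\mathrm{Re}\big(m\,\overline{bb'}\big).
$$

These are nonnegative by the same estimate, which proves Eq. (16).

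Since $K=K_0+\lambda N_0U/s$, Eq. (16) implies $\|K_0^\pm\|\le\|K^\pm\|$. Also, Eq. (3) gives $\frac12\mathrm{Tr}\,Y\ge|t_A-t_B|$. Using Eqs. (14) and (15), we obtain

$$
\|K_0^\pm\|^2\le\|K^\pm\|^2\le\tfrac12\mathrm{Tr}\,N<\tfrac12\mathrm{Tr}\,N_0=y+\tfrac12\|K_0\|^2 .
$$

By Eq. (15) applied to $K_0$, this says $y>|t_A^0-t_B^0|$. So $Q_0$ satisfies both conditions in Eq. (5). It is a one-mode Gaussian attack, and it minimizes Eq. (7) among such attacks. Moreover $y>0$, so that $|f|=1$.

### C. The likelihood ratio

Put $B=N_0-N>0$. Completing the square in $\gamma$ gives

$$
L\propto\exp\Big(-\tfrac12\xi^TA^{-1}\xi+\tfrac12z^T\Delta^TB^{-1}\Delta z\Big),
$$

where

$$
\xi=\gamma-Fz,\qquad F=K_0+N_0B^{-1}\Delta,\qquad A=(N^{-1}-N_0^{-1})^{-1}=N_0B^{-1}N_0-N_0>0.
$$

Define $S=sI+\lambda UU^T$ and $\Sigma=sI+\lambda U^TU$, so that $SU=U\Sigma$. Equation (14) gives $B=(\lambda/s)N_0SN_0$, and therefore

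$$
\frac Is-\Delta^TB^{-1}\Delta=\Sigma^{-1},\qquad F=K_0+U\Sigma^{-1},\qquad A=\frac s\lambda S^{-1}-N_0 .\tag{17}
$$

By the first identity, the factor of $L$ that depends only on $z$ changes the modulation CM from $sI$ to $\Sigma>0$. Thus $\mathbb E_Q\prod_kL$ equals $\mathcal N^n$ times the left side of Eq. (11), where the constant $\mathcal N$ does not depend on the attack.

To find $\mathcal N$, consider the attack $Q_0$ with modulation $\Sigma$. The variable $\xi$ is then Gaussian with CM

$$
M=N_0+(F-K_0)\Sigma(F-K_0)^T=N_0+S^{-1}UU^T .
$$

It follows that $A+M=I/\lambda$. Since $\mathbb E_{Q_0}L=1$, we have $\mathcal N\lambda\sqrt{\det A}=1$. The Lemma now gives

$$
\mathbb E_Q\prod_kL\le\Big[\lambda\big(\sqrt{\det(A+W)}+|\kappa|\big)\Big]^{-n}.\tag{18}
$$

It remains to show that the bracket equals one. Let $X=K_0(\Sigma+\Pi)-F\Sigma=K_0\Pi-U$. Expanding the product below and using Eqs. (10) and (12), we find

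$$
G:=C+X(\Sigma+\Pi)^{-1}X^\dagger=M+2icJ-FHF^T=M-W+i\kappa J .
$$

Because $|f|=1$, we have $\Gamma^2=2\lambda\Gamma$ and $\Gamma\bar\Gamma=0$. Multiplying $2\lambda U=\Gamma K_0\Pi+\bar\Gamma K_0\bar\Pi$ on the left by $\Gamma$ gives $\Gamma U=\Gamma K_0\Pi$, that is, $\Gamma X=0$. Together with $\Gamma C=0$, this yields $\Gamma G=0$.

Since $G\ge0$, it must be a nonnegative multiple of $I-ifJ$. Hence $M-W=|\kappa|I$ and

$$
A+W=(1/\lambda-|\kappa|)\,I .
$$

The bracket in Eq. (18) therefore equals one, and Eq. (8) is proved.

The variational bound on relative entropy now gives

$$
D(P^{\otimes n}\|Q)\ge n\,\mathbb E_P\ln L-\ln\mathbb E_Q\prod_kL\ge n\mathcal E,
$$

with equality for $Q=Q_0^{\otimes n}$. Finally, $\ln L$ is a constant plus a quadratic form. A PPT attack with the second moments of $P$ would have $\mathbb E_Q\sum_k\ln L=n\mathcal E>0$, which contradicts Eq. (8) by Jensen's inequality. This proves (a).

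### D. Error probabilities

Let $\ell=\sum_k\ln L(z_k,\gamma_k)$, and let $\ell_\epsilon$ be its $\epsilon$-quantile under $P^{\otimes n}$. Consider the test that accepts when $\ell\ge\ell_\epsilon$. Equation (8) and Markov's inequality give, for every $n$,

$$
\beta_n(\epsilon)\le e^{-\ell_\epsilon}.
$$

Conversely, put $\epsilon'=\epsilon+n^{-1/2}$, with $n$ large enough that $\epsilon'<1$. For any admissible test, the event that it accepts and $\ell\le\ell_{\epsilon'}$ has probability at least $n^{-1/2}$ under $P^{\otimes n}$. Under $Q_0^{\otimes n}$ its probability is therefore at least $n^{-1/2}e^{-\ell_{\epsilon'}}$, which is a lower bound on $\beta_n(\epsilon)$.

By the Berry–Esseen theorem, both quantiles equal $n\mathcal E+\sqrt{n\mathrm{Var}_P(\ln L)}\,\Phi^{-1}(\epsilon)+O(1)$. This proves (b) and completes the proof of the Theorem. ∎

### E. Explicit cases

For the attacks of Eq. (4), with $c=1$ and $\tau<1$, the Theorem shows that a PPT simulation exists if and only if

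$$
xx'\ge1 .
$$

The excluded region contains attacks that no single input can expose. For example, take $\tau=1/2$, $\omega_A=\omega_B=10$, $g=9.9$ and $g'=-5$. Then $\det N=6.6>4$, so for each fixed $z$ the Bell statistics are those of a product state. Yet $xx'=1/2$, so $\mathcal E>0$ for every $s>0$.

For the counterexamples of Ref. [10] we can also remove the asymptotics. They have $N=2vI$ with $v=\tau+(1-\tau)x<1$. If $\mathsf F_{2n}$ is the chi-square distribution function with $2n$ degrees of freedom, then for every $n$,

$$
\beta_n(\epsilon)=\mathsf F_{2n}\big(v\,\mathsf F_{2n}^{-1}(1-\epsilon)\big),\qquad\mathcal E=v-1-\ln v .\tag{19}
$$

To prove this, we use a theorem of Lieb and Ostrover [21]. It states that the integral of an $n$-mode Wigner function over a Euclidean ball in $\mathbb R^{2n}$ is maximized by the coherent state at the centre of the ball.

By Eq. (6), given the $z_k$, the joint density of the variables $\gamma_k/\sqrt2$ under a PPT attack is the Wigner function of the $n$ modes $\hat h_k/\sqrt2$. The event $\frac12\sum_k|\gamma_k-Kz_k|^2\le r$ therefore has probability at most $\mathsf F_{2n}(r)$. Under $P^{\otimes n}$ its probability is $\mathsf F_{2n}(r/v)$, which we set equal to $1-\epsilon$.

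Two pure-loss channels of transmissivity $\tau$ attain the bound. By the Neyman–Pearson lemma, this test is optimal against them, which proves the formula for $\beta_n$. Its exponent is the relative entropy of $P$ to the pure-loss law, namely $v-1-\ln v$.

The case $c=0$ applies to the scheme of Abiuso *et al.* [14]. For a Gaussian resource, the two combinations of outcomes in their witness have a law of the form $P$. The Theorem gives the optimal exponent for any test based on these combinations, against separable resources with memory and at any nonzero modulation.

## V. Consequences for the key rate

Whether one-mode attacks give the right key rate depends on what is assumed about the relay. We consider collective attacks in two settings.

### A. Untrusted relay

If Eve operates the relay, she can apply a linear map to the Bell outcome. Every Gaussian law then has a one-mode realization.

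Suppose that $t_A\ne0$. Eve leaves Alice's link untouched and applies to Bob's link the channel

$$
X_B=-ZK_A^{-1}K_B,\qquad Y_B=ZK_A^{-1}YK_A^{-T}Z .
$$

This channel is physical, because Eq. (3) gives $\sqrt{\det Y_B}\ge|1-t_B/t_A|=|1-\det X_B|$. Announcing $K_A(\hat r_{A'}-Z\hat r_{B'})$ then reproduces $P$. If $t_A=0\ne t_B$, she exchanges the roles of the links. If both vanish, Eq. (5) holds with $c=0$.

Coherent-state statistics determine the effective measurement on Alice's and Bob's modes, and its dilation is unique up to an isometry on Eve's side. The two attacks therefore give the same key rate under any classical post-processing. This exact equivalence complements the one-way model of Ref. [4], which gives a lower bound on the rate.

In particular, each counterexample of Ref. [10] is equivalent to two pure-loss links of transmissivity $\tau/v$ and a relay of gain $c=v$. The separation found there relies on fixing the gain.

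### B. Relay with trusted noise

If the relay's noise is trusted, a two-mode attack can lower the key rate below that of every one-mode attack with the same data.

Let $c=1$, and let the relay add private Gaussian noise with CM $2\delta I$ to the ideal outcome $\gamma_0$. Detectors of trusted efficiency $\eta$ correspond to $\delta=(1-\eta)/\eta$. Suppose that the data are those of two pure-loss links with $0<\tau<1$. We study the rate $R=I(z_A:z_B|\gamma)-\chi(z_A:E|\gamma)$ of Ref. [3] for $s\to\infty$, where $\chi$ is Eve's Holevo information.

These data fix the one-mode attack, even among non-Gaussian channels. For each input, the two received states must satisfy $\mathrm{Tr}\,V_{A'}+\mathrm{Tr}\,V_{B'}=4$, so both are coherent. Their means then show that both channels are pure-loss, up to fixed displacements.

Define

$$
\theta_\delta=\frac{(1-\tau)(1+\delta)}\tau,\qquad\phi(\theta)=\theta\ln(1+1/\theta).
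$$

Rescaling $z$ and $\gamma$ turns this scenario into one with an ideal relay, transmissivity $\tau'=1/(1+\theta_\delta)$ and modulation $s'=s(1-\tau)/(1-\tau')$. For that scenario, Ref. [9] gives, up to terms that vanish as $s\to\infty$,

$$
I=\ln\frac{\tau's'}4=\ln\frac{s(1-\tau)}{4\theta_\delta},\qquad
\chi=\ln\frac{e^2s'(1-\tau')}4-\phi(\theta_\delta).\tag{20}
$$

Every compatible one-mode attack therefore gives

$$
R_{\rm one}=\phi(\theta_\delta)-\ln\theta_\delta-2 .\tag{21}
$$

Now let Eve follow the same losses with a Gaussian nondemolition measurement of the two commuting Bell variables. This is the two-mode attack with $\omega_A=\omega_B=\omega$ and $g=-g'=\omega-1$, and it leaves the law of the data unchanged.

Combining her result with $\gamma$, Eve obtains a sufficient statistic $\gamma'$, equal to $\gamma_0$ plus noise with CM $2\delta'I$. Here $\delta'$ can be made arbitrarily small. By the chain rule, her information is at least the Holevo information of the reflected modes given $\gamma'$. This is $\ln[e^2s(1-\tau)/4]-\phi(\theta_{\delta'})$ by Eq. (20), while $I$ is unchanged. The infimum of the rate over compatible two-mode attacks thus satisfies

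$$
R_{\rm two}\le R_{\rm one}-\big[\phi(\theta_\delta)-\phi(\theta_0)\big].\tag{22}
$$

Since $\phi$ is strictly increasing, the gap is positive for every $\delta>0$. It can change the sign of the rate. For $\tau=0.9$ and $\eta=0.6$ we have $\theta_0=1/9$ and $\theta_\delta=5/27$. Then $R_{\rm one}\approx0.030$ nats, whereas $R_{\rm two}<-0.057$ nats.

## VI. Conclusion

We have shown that, for every two-mode Gaussian attack on CV-MDI-QKD, the closest PPT simulation in relative entropy is a memoryless one-mode Gaussian attack. Equation (5) is therefore the exact boundary of simulability. Beyond it, a finite-dimensional minimization gives the optimal test to second order, and the counterexamples of Ref. [10] admit the exact solution (19).

For the key rate, one-mode attacks cover all Gaussian attacks when the relay can process its outcome freely. They can certify a rate that is too high when the relay's noise is trusted.

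Our proof that the minimizer is physical uses two users with equal modulation variances, as in the original protocol. Unequal variances and relays with more users remain open.
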